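\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fm}{\F_{q^m}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\Fmk}{[n,k]_{q^m/q}}
\newcommand{\da}{\overline{d}}
\newcommand{\st}{\,:\,}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}

\title{\textbf{Optimal and Minimal Rank-Metric Codes\\ under Extension of the Base Field}}
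\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We call a property of an $\Fm$-linear rank-metric code \emph{absolute} if it persists when $\Fq$ is replaced by any extension of degree coprime to $m$. We give exact answers to the absolute versions of three extremal problems. For prime $m\ge 2k-3$, the shortest absolutely minimal code of dimension $k\ge3$ has length $2k+m-3$, and we construct one explicitly for every $q$. Direct sums of Gabidulin codes have the largest dimension for every length and absolute minimum distance if and only if $m$ is a prime power. Finally, when $m$ is a power of a prime that is large in terms of $k$, we determine the best possible absolute generalized weights for all lengths up to $(k-1)m$; for $q\ge 2k$, one linearized Reed--Solomon code attains all of them. The bounds come from Schubert calculus modulo a prime, and the constructions from a skew Wronskian.
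\end{abstract}

\section{Introduction}\label{sec:1}

Linear rank-metric codes over $\Fm/\Fq$ correspond to $\Fq$-subspaces of $\Fm^k$. Under this correspondence, minimal codes become linear cutting blocking sets, and long MRD codes become maximum $h$-scattered subspaces~\cite{ABNR,MNT}. For lengths $n\le m$, Gabidulin codes are optimal for every generalized weight. For $n>m$ the best parameters are unknown in most cases. This paper is about that range.

Alfarano, Borello, Neri and Ravagnani~\cite{ABNR} introduced minimal rank-metric codes and raised the problem of finding the shortest one of dimension $k$. Its length $n$ satisfies
\begin{equation}\label{eq:gap}
k+m-1\le n\le 2k+m-3
\end{equation}
for $m\ge3$. The lower bound is from~\cite{ABNR}. The upper bound was obtained by counting in~\cite{XKH}, and improves that of~\cite{ABNR} by one. Codes with $n<2k+m-3$ are known for $k=3$~\cite{ABNR,LLMT} and for $k=m=4$~\cite{BMN}. Recently Giannoni~\cite{G} proved that the answer is $2k$ when $m$ is odd and $k$ is large in terms of $m$. Likewise, Giannoni and Neri~\cite{GN} proved that MRD codes exist for every admissible length that is large in terms of $m$. Neither result applies when $m$ is large compared with $k$.

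These constructions depend on the arithmetic of the base field, through an auxiliary extension or a polynomial without roots. Gabidulin codes behave differently: the same generator matrix defines an MRD code over $\F_{q^{mt}}/\F_{q^t}$ for every $t$ coprime to $m$. We call a property that persists in this way \emph{absolute}. We show that when $m$ is a prime power, absolute parameters obey much stronger bounds than the known ones, and that explicit codes attain these bounds.

Our first result closes the gap in~\eqref{eq:gap} for absolutely minimal codes. If $k\ge3$ and $m\ge 2k-3$ is prime, then for every $q$ their shortest length is
\begin{equation}\label{eq:main1}
n=2k+m-3.
\end{equation}
We construct codes of this length explicitly for all $q$ and all $m\ge 2k-3$, prime or not. Theorem~\ref{thm:minimal} also covers prime powers and the $\tau$-minimal codes of~\cite{XKH}.

Our second result is an exact Singleton bound. Let $m$ be any prime power, and write $n=am+b$ with $0\le b<m$. For every $q$, the largest dimension of a code of length $n$ and absolute minimum distance at least $d$ is
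\begin{equation}\label{eq:main2}
k=a(m-d+1)+\max\{0,\,b-d+1\}.
\end{equation}
In particular, a nontrivial absolutely MRD code of length $n>m$ exists only if $m$ divides $n$. Also, for odd $k$, an absolutely scattered subspace of $\Fm^k$ has dimension at most $(k-1)m/2+1$, well below the bound $km/2$ of Blokhuis and Lavrauw~\cite{BL}. We prove that~\eqref{eq:main2} fails for every $m$ that is not a prime power.

Both results are instances of a statement about the whole weight hierarchy. We define integers $\delta_r(n,k)$ by an elementary formula, and show that for $k\le m$, $n\le km$ and $q\ge2k$ the $r$-th generalized \emph{rank} weight of a linearized Reed--Solomon code is at least $\delta_r(n,k)$. If $n\le(k-1)m$ and $m$ is a power of a prime that is large in terms of $k$, then no code has a larger $r$-th absolute weight, for any $r$ (Theorem~\ref{thm:hierarchy}).

The bounds rest on the following observation. A subcode with small support is a rational point on an intersection of $m$ conjugate Schubert varieties. The class of this intersection is an $m$-th power, so it is easy to compute modulo $p$ when $m$ is a power of $p$. If it is nonzero, the intersection has a point of degree coprime to $m$. This way of producing points is classical; see~\cite[Chapter~13]{Fulton} and~\cite[Chapter~4]{Pfister}. Prime powers play a similar role in \"Ozaydin's work on the topological Tverberg theorem~\cite{Oz}. The codes that attain the bounds were introduced by Mart\'inez-Pe\~nas~\cite{MP} for the sum-rank metric. We analyze them with a skew version of the folded Wronskian argument of Guruswami and Kopparty~\cite{GK}.

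The constructions bound the ordinary weights of the codes as well. The matching nonexistence results concern absolute weights only, and the examples cited above show that they are false without that restriction. Thus we do not determine the shortest minimal code over a single fixed field. For that problem we prove the weaker bound $n\ge 2k+m/4-O(1+k/m)$ when $8k<m^2-4m$. It shows that the threshold on $k$ in~\cite{G} has to be at least quadratic in $m$.

\paragraph{Outline.}
Section~\ref{sec:2} fixes the notation and defines absolute weights. The general upper bound is proved in Section~\ref{sec:3} and the general construction is analyzed in Section~\ref{sec:4}. We combine them in Section~\ref{sec:5}. Section~\ref{sec:6} examines what happens without the two main hypotheses.

\section{Preliminaries}\label{sec:2}

\subsection{Rank-Metric Codes and $q$-Systems}

We fix a prime power $q$ and an integer $m\ge2$. We write $x_+=\max\{0,x\}$, and $[x,y)$ for the set of integers $j$ with $x\le j<y$. The letter $p$ denotes a prime divisor of $m$, and is unrelated to the characteristic.

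An $\Fmk$ \textbf{code} is a $k$-dimensional $\Fm$-subspace $\mC\le\Fm^n$. The \textbf{support} of a subset of $\Fm^n$ is the smallest subspace $S\le\Fq^n$ whose $\Fm$-span contains it. The \textbf{rank} of a vector is the dimension of its support. More generally, the support of the row space of a matrix has the same dimension as the $\Fq$-span of its columns. For $1\le r\le k$, the \textbf{$r$-th generalized weight} of $\mC$ is
\[
d_r(\mC)=\min\{\dim S\st S\le\Fq^n,\ \dim_{\Fm}(\mC\cap\langle S\rangle_{\Fm})\ge r\}.
\]
The minimum distance $d=d_1(\mC)$ satisfies the Singleton bound~\cite{Del}
\begin{equation}\label{eq:singleton}
km\le n(m-d+1).
\end{equation}
For $n\ge m$, the code is \textbf{MRD} if equality holds.

Let $1\le\tau<k$. The code $\mC$ is \textbf{$\tau$-minimal} if the support of a $\tau$-dimensional subcode never contains that of another one. It is \textbf{minimal} if it is $1$-minimal.

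\begin{theorem}[see {\cite[Theorem 3.4]{BMN}} and {\cite[Theorem 4.4]{XKH}}]\label{thm:char}
A code $\mC$ is $\tau$-minimal if and only if $d_{\tau+1}(\mC)>\tau m$.
\end{theorem}

An $\Fmk$ \textbf{system} is an $n$-dimensional $\Fq$-subspace $\mU\le\Fm^k$ that spans $\Fm^k$. A basis of $\mU$, written in columns, is a generator matrix of an associated code $\mC$. The system is \textbf{$(h,u)$-evasive} if it meets every $h$-dimensional $\Fm$-subspace in $\Fq$-dimension at most $u$. It is \textbf{$h$-scattered} if it is $(h,h)$-evasive, and \textbf{scattered} if it is $1$-scattered. For $1\le h<k$, we know from~\cite[Theorem 3.3]{MNT} that
\begin{equation}\label{eq:evasive}
\begin{aligned}
\mU\text{ is $(h,u)$-evasive}&\iff d_{k-h}(\mC)\ge n-u,\\
\mU\text{ is $h$-scattered}&\iff \mC^\perp\text{ has no nonzero word of rank at most }h+1.
\end{aligned}
\end{equation}

\subsection{Absolute Weights}

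If $\gcd(t,m)=1$, then $\Fm\otimes_{\Fq}\F_{q^t}=\F_{q^{mt}}$. This allows us to extend the base field of a code.

\begin{definition}
Let $\mC$ be an $\Fmk$ code and let $\gcd(t,m)=1$. The \textbf{extension} $\mC^{(t)}$ is the $[n,k]_{q^{mt}/q^t}$ code with the same generator matrix as $\mC$. The \textbf{$r$-th absolute weight} of $\mC$ is
\[
\da_r(\mC)=\min\{d_r(\mC^{(t)})\st\gcd(t,m)=1\}.
\]
The corresponding extension of a system is its $\F_{q^t}$-span. A code or a system has a property \textbf{absolutely} if all its extensions have that property.
\end{definition}

Generalized weights cannot increase under extension, and extension commutes with duality. Our results are expressed in the following notation.

\begin{notation}\label{not:phi}
Let $1\le r\le k\le n$ and $0\le w\le\min\{n,rm\}$. For $i\in[0,m)$, let $n_i$ and $w_i$ be the numbers of integers congruent to $i$ modulo $m$ in $[0,n)$ and in $[0,w)$, respectively. Let $\rho_i$ be the rectangular partition with $r-w_i$ rows and $n_i-w_i$ columns, which may be empty. We set
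\[
\Phi_r(n,w)=\sum_{i=0}^{m-1}(r-w_i)(n_i-w_i),\qquad
\delta_r(n,k)=\min\{w\st\Phi_r(n,w)\le r(k-r)\}.
\]
The function $\Phi_r(n,w)$ is nonincreasing in $w$ and vanishes at $w=\min\{n,rm\}$.
\end{notation}

\subsection{Schubert Classes}

We recall some standard facts from~\cite[Section 14.7]{Fulton}. Let $\Gr(w,n)$ be the Grassmannian of $w$-dimensional subspaces of an $n$-dimensional space, over any field. Its Chow ring $\CH(\Gr(w,n))$ is the ring of integral symmetric polynomials in $w$ variables, modulo the span of the Schur polynomials $s_\lambda$ with $\lambda_1>n-w$. The remaining $s_\lambda$ form a basis. They are polynomials in the Chern classes of the tautological bundle, and the intersection pairing is perfect over $\Z$. For any complete flag $V_\bullet$, the class of the Schubert variety
\[
\Omega_\lambda(V_\bullet)=\{S\st\dim(S\cap V_{n-w+j-\lambda_j})\ge j\text{ for }1\le j\le w\}
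\]
is $s_\lambda$. We also use three properties of Schur polynomials; see~\cite[Sections I.3 and I.5]{Mac}. We write $\Delta(x_0,\dots,x_{w-1})=\sum_\pi\operatorname{sgn}(\pi)\prod_jx_j^{\pi(j)}$ for the Vandermonde determinant.

\begin{enumerate}
\item[(S1)] The coefficient of $s_\lambda$ in a symmetric polynomial $f(x_0,\dots,x_{w-1})$ is the coefficient of $\prod_jx_j^{\,j+\lambda_{w-j}}$ in $f\Delta$.
\item[(S2)] If $\mu$ has at most $r$ rows and $\mu_1\le v$, then
\[
(z_1\cdots z_r)^v\,s_\mu(z_1^{-1},\dots,z_r^{-1})=s_{(v-\mu_r,\dots,v-\mu_1)}(z_1,\dots,z_r).
\]
\item[(S3)] Split a set of variables $y$ into groups $y^{(i)}$, and let $\nu_i$ be partitions with at most $|y^{(i)}|$ rows. The coefficient of $\prod_is_{\nu_i}(y^{(i)})$ in $s_\lambda(y)$ equals the Littlewood--Richardson coefficient of $s_\lambda$ in $\prod_is_{\nu_i}$.
\end{enumerate}

\section{Bounding Absolute Weights}\label{sec:3}

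In this section $m$ is a power of a prime $p$. We give a criterion, depending only on the parameters, under which every code acquires a subcode with small support over some extension.

\subsection{From Schubert Classes to Subcodes}

The following proposition is the only step that uses intersection theory. It does not require the conjugates of the code to be in general position.

\begin{proposition}\label{prop:cycle}
Let $\mC$ be an $\Fmk$ code, let $1\le r\le k$ and $r\le w\le n$. Let $\lambda$ be a partition with at most $w$ rows such that $\lambda_1\le n-w$ and $\lambda_r\ge n-w-k+r$. If $s_\lambda^m$ is nonzero modulo $p$ in $\CH(\Gr(w,n))$, then $\da_r(\mC)\le w$.
\end{proposition}

\begin{proof}
Put $L=\Fm$ and let $G=\Gr(w,n)$, regarded as a variety over $\Fq$. Choose a complete flag in $L^n$ with $V_k=\mC$, and let $\Omega=\Omega_\lambda(V_\bullet)\subseteq G_L$. Since $n-w+r-\lambda_r\le k$, every point of $\Omega$ is a subspace that meets the span of $\mC$ in dimension at least $r$.

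Let $Z\subseteq Y$ be the Weil restrictions of $\Omega\subseteq G_L$ from $L$ to $\Fq$. Then $Y_L=G_L^m$, and $Z_L$ is the product of the $m$ Galois conjugates of $\Omega$. The natural map $\iota:G\to Y$ is defined over $\Fq$ and becomes the diagonal over $L$. It is a closed embedding of smooth varieties, hence a regular embedding. Let $X=\iota^{-1}(Z)$. This is a projective scheme over $\Fq$ with $X_L\subseteq\Omega$.

The refined Gysin map gives a cycle class $\iota^![Z]$ on $X$, whatever the dimension of $X$ is, and this construction commutes with field extension~\cite[Section 6.2]{Fulton}. The conjugates of $\Omega$ are Schubert varieties for the conjugate flags, so each of them has class $s_\lambda$. Therefore the image of $\iota^![Z]$ in $\CH(G_L)$ is $s_\lambda^m$.

As the intersection pairing is perfect, there is a class $s_\kappa$ of complementary codimension such that $\deg(s_\kappa s_\lambda^m)$ is not divisible by $p$. The tautological bundle is defined over $\Fq$. Hence $s_\kappa\cap\iota^![Z]$ is the class of a zero-cycle on $X$, and its degree over $\Fq$ is $\deg(s_\kappa s_\lambda^m)$. Some closed point in this cycle must have degree $t$ not divisible by $p$, and then $\gcd(t,m)=1$.

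This point gives a $w$-dimensional subspace $S\le\F_{q^t}^n$ that belongs to $\Omega$. Its $\F_{q^{mt}}$-span meets $\mC^{(t)}$ in dimension at least $r$, so $d_r(\mC^{(t)})\le w$.
\end{proof}

\subsection{A Product of Rectangles}

We now move the computation from $\Gr(w,n)$ to the smaller Grassmannian $\Gr(r,k)$, which does not depend on $m$. The coefficient extraction in the next proof is a case of Littlewood's formula for $m$-quotients~\cite{Lit}.

\begin{theorem}\label{thm:rect}
Let $m$ be a power of $p$, and use Notation~\ref{not:phi}. Suppose that
\[
\Pi=s_{\rho_0}s_{\rho_1}\cdots s_{\rho_{m-1}}
\]
is nonzero modulo $p$ in $\CH(\Gr(r,k))$. Then $\da_r(\mC)\le w$ for every $\Fmk$ code $\mC$.
\end{theorem}

\begin{proof}
Put $v=n-w$ and $v_i=n_i-w_i$, so that $\sum_iv_i=v$. By assumption there is a partition $\mu$, with at most $r$ rows and $\mu_1\le k-r$, whose coefficient $c$ in $\prod_is_{\rho_i}$ is not divisible by $p$. Since $\rho_i$ has at most $v_i$ columns, we also have $\mu_1\le v$. Set
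\[
\lambda=(v-\mu_r,\dots,v-\mu_1),
\]
and let $\nu_i$ be the rectangle with $w_i$ rows and $v_i$ columns. Applying (S2) to $\mu$ and to each $\rho_i$ shows that the coefficient of $s_\lambda$ in $\prod_is_{\nu_i}$ is $c$.

We have $\lambda_1\le n-w$ and $\lambda_r\ge n-w-k+r$. Moreover $r\le w$. If $\lambda_r>0$, this is because the constituents of $\prod_is_{\nu_i}$ have at most $\sum_iw_i=w$ rows. If $\lambda_r=0$, then $w\ge n-k+r\ge r$. By Proposition~\ref{prop:cycle}, it remains to show that $s_\lambda^m$ is nonzero modulo $p$ in $\CH(\Gr(w,n))$.

The polynomial $s_\lambda^m\Delta$ in $x_0,\dots,x_{w-1}$ is antisymmetric. By (S1), it suffices to find a monomial with all exponents smaller than $n$ whose coefficient in it is not divisible by $p$. We take
\[
\prod_{i=0}^{m-1}\ \prod_{j=0}^{w_i-1}x_{i+mj}^{\;i+m(j+v_i)}.
\]
The exponents in the $i$-th factor are at most $i+m(n_i-1)<n$.

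Put $y_j=x_j^m$. As $m$ is a power of $p$, we have $s_\lambda(x)^m\equiv s_\lambda(y)\pmod p$. A term of $\Delta$ can contribute to our monomial in $s_\lambda(y)\Delta$ only if its permutation preserves every residue class modulo $m$. The sum of these terms is
\[
\prod_{i,j}x_{i+mj}^{\,i}\cdot\prod_i\Delta(y^{(i)}),\qquad\text{where } y^{(i)}=(y_{i+mj})_{0\le j<w_i}.
\]
So, modulo $p$, the coefficient we want is that of $\prod_{i,j}y_{i+mj}^{\,j+v_i}$ in $s_\lambda(y)\prod_i\Delta(y^{(i)})$. By (S1), applied to each group of variables, this is the coefficient of $\prod_is_{\nu_i}(y^{(i)})$ in $s_\lambda(y)$. By (S3) it equals $c$.
\end{proof}

The class $\Pi$ has codimension $\Phi_r(n,w)$, and $\Gr(r,k)$ has dimension $r(k-r)$. Thus the theorem can only apply when $w\ge\delta_r(n,k)$. The next section constructs codes that reach this threshold.

\section{Linearized Reed--Solomon Codes in the Rank Metric}\label{sec:4}

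In this section $m$ is arbitrary and $1\le k\le\min\{m,n\}$. We fix a primitive element $\alpha$ of $\Fm$ and a basis $\gamma_0,\dots,\gamma_{m-1}$ of $\Fm/\Fq$, and we put
\[
\alpha_e=\alpha^{1+q+\dots+q^{e-1}}\qquad(e\ge0).
\]
Then $\alpha_0=1$, we have $\alpha_e\ne1$ for $0<e<m$, and $\alpha_m$ is an element of $\Fq$ of order $q-1$.

\begin{definition}[see \cite{MP}]
Let $G_{n,k}$ be the $k\times n$ matrix whose entry in row $e\in[0,k)$ and column $jm+i\in[0,n)$, where $0\le i<m$, is
\[
\alpha_e^{\,j}\,\gamma_i^{q^e}.
\]
Its row space is the \textbf{linearized Reed--Solomon code} $\mL_{n,k}$.
\end{definition}

For $n\le m$ this is a Gabidulin code~\cite{Gab}. In the sum-rank metric one adds the ranks of the blocks of $m$ columns, and allows at most $q-1$ blocks. Here we take the rank of the whole codeword, and any number of blocks is allowed.

\subsection{A Skew Wronskian}

For a fixed $r$ and $l\in\Z$, let
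\[
o_l=\big|[lm,(l+r)m)\cap[0,n)\big|
\]
be the number of columns in the blocks $l,\dots,l+r-1$.

\begin{proposition}\label{prop:wronski}
Let $\gcd(t,m)=1$, let $D\le\F_{q^{mt}}^k$ have dimension $r\ge1$, and let $w$ be the dimension of the support of $D\,G_{n,k}$ over $\F_{q^t}$. If the elements of $J\subseteq\Z$ are pairwise incongruent modulo $q-1$, then
\[
\sum_{l\in J}(o_l-w)_+\le r(k-r).
\]
\end{proposition}

\begin{proof}
Put $F=\F_{q^t}$ and $L=\F_{q^{mt}}$. Let $\theta$ be the generator of the Galois group of $L/F$ that restricts to $x\mapsto x^q$ on $\Fm$. Let $R=L[X;\theta]$ be the skew polynomial ring with $Xa=\theta(a)X$. We identify $(f_0,\dots,f_{k-1})\in L^k$ with $f=\sum_ef_eX^e$, and define
\[
W(f)=\Big(\sum_ef_e\,\alpha_e^{\,j}\,X^e\Big)_{0\le j<r}\in R^r.
\]
The map $W$ is $L$-linear on the left. Let $N\le R^r$ be the left submodule generated by $W(D)$, and let $M=R^r/N$. We bound $\dim_LM$ from above and from below.

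\underline{Step 1}: $\dim_LM\le rk-\binom{r+1}2$. Choose a basis $g_1,\dots,g_r$ of $D$ consisting of monic polynomials of distinct degrees $e_1,\dots,e_r<k$. For $E\ge e_i$, the vector $X^{E-e_i}W(g_i)$ has degree $E$ and leading coefficient $(1,\eta_i,\dots,\eta_i^{r-1})$, where $\eta_i=\theta^{E-e_i}(\alpha_{e_i})$. If $E\ge e_i>e_{i'}$, then
\[
\eta_i/\eta_{i'}=\theta^{E-e_i}(\alpha_{e_i-e_{i'}})\ne1.
\]
So in each degree the leading coefficients are distinct rows of a Vandermonde matrix. It follows that the vectors $X^uW(g_i)$, for $u\ge0$ and $1\le i\le r$, are linearly independent over $L$. For every $E\ge k$, the vectors of degree less than $E$ therefore have an image in $M$ of dimension at most $rE-\sum_i(E-e_i)=\sum_ie_i$. Hence $\dim_LM\le\sum_ie_i\le rk-\binom{r+1}2$.

\underline{Step 2}: $M$ has a quotient $M_0$ of dimension at least $\binom r2$ on which $X$ is nilpotent. The ideal $X^rR$ is two-sided, and we take $M_0=R^r/(N+X^rR^r)$. By Gaussian elimination, $D$ has a basis $h_0,\dots,h_{r-1}$ with $h_i\in X^iR$. The image of $N$ in the $r^2$-dimensional space $R^r/X^rR^r$ is spanned by the $\binom{r+1}2$ vectors $X^uW(h_i)$ with $u+i<r$. Thus $\dim_LM_0\ge\binom r2$.

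\underline{Step 3}: the other composition factors. For $l\in\Z$, let $L_l$ be the space $L$ with the $R$-module structure given by $X\cdot z=\alpha^l\theta(z)$. It is a simple module with endomorphism ring $F$. The central element $X^m$ acts on it as the nonzero scalar $\alpha_m^l$. So the modules $L_l$ with $l\in J$ are pairwise nonisomorphic, and none of them is a composition factor of $M_0$.

A polynomial $f$ acts on $L_l$ as the $F$-linear map $f^{[l]}(z)=\sum_ef_e\alpha_e^{\,l}\theta^e(z)$. Evaluating a homomorphism on the standard basis of $R^r$, we obtain
\[
\Hom_R(M,L_l)=\Big\{(z_0,\dots,z_{r-1})\in L^r\st\sum_{j=0}^{r-1}g_i^{[l+j]}(z_j)=0\text{ for }1\le i\le r\Big\}.
\]
The entry of $fG_{n,k}$ in column $jm+i$ is $f^{[j]}(\gamma_i)$, and the $\gamma_i$ form a basis of $L/F$. Consider the matrix with rows $g_1G_{n,k},\dots,g_rG_{n,k}$. The $F$-linear relations among its $o_l$ columns in the blocks $l,\dots,l+r-1$ then form a subspace of $\Hom_R(M,L_l)$. All its columns together span an $F$-space of dimension $w$, so
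\[
\dim_F\Hom_R(M,L_l)\ge(o_l-w)_+.
\]
By left exactness of $\Hom$, the module $L_l$ occurs at least $(o_l-w)_+$ times in a composition series of $M$.

The three steps and the Jordan--H\"older theorem give
\[
\sum_{l\in J}(o_l-w)_+\le\dim_LM-\dim_LM_0\le rk-\binom{r+1}2-\binom r2=r(k-r).\qedhere
\]
\end{proof}

\subsection{The Generalized Weights}

The choice $J=\{0\}$ is available for every $q$ and gives $w\ge\min\{n,rm\}-r(k-r)$. For $r=1$ this is positive, so $G_{n,k}$ has rank $k$. We record the result.

\begin{corollary}\label{cor:allq}
For every $q$, the code $\mL_{n,k}$ has dimension $k$, and
\[
\da_r(\mL_{n,k})\ge\min\{n,rm\}-r(k-r)\qquad\text{for }1\le r\le k.
\]
\end{corollary}

Over slightly larger fields we can use all values of $l$ at once.

\begin{theorem}\label{thm:lrs}
If $q\ge r+\lceil n/m\rceil$, then $\da_r(\mL_{n,k})\ge\delta_r(n,k)$.
\end{theorem}

\begin{proof}
We have $o_l=0$ unless $-r<l<\lceil n/m\rceil$, and these values of $l$ are pairwise incongruent modulo $q-1$. The support of an $r$-dimensional subcode has dimension $w\le\min\{n,rm\}$. By Proposition~\ref{prop:wronski}, it is enough to prove that
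\begin{equation}\label{eq:windows}
\sum_{l\in\Z}(o_l-w)_+=\Phi_r(n,w).
\end{equation}
Sorting the columns by their residue modulo $m$ gives $o_l=\sum_io_{l,i}$, where $o_{l,i}=|[l,l+r)\cap[0,n_i)|$. As functions of $i$, both $o_{l,i}$ and $w_i$ are a constant plus the indicator function of an initial segment of $[0,m)$. So the values of $o_{l,i}-w_i$ differ by at most one, and no two of them have opposite signs. Hence
\[
(o_l-w)_+=\sum_i(o_{l,i}-w_i)_+.
\]
Now $(o_{l,i}-w_i)_+$ counts the intervals of $w_i+1$ integers contained in $[l,l+r)\cap[0,n_i)$. There are $n_i-w_i$ such intervals in $[0,n_i)$, and each lies in $[l,l+r)$ for $r-w_i$ values of $l$. Summing over $l$ and $i$ gives~\eqref{eq:windows}.
\end{proof}

\section{Optimal Codes: Exact Results}\label{sec:5}

In this section we match the bound of Section~\ref{sec:3} with the codes of Section~\ref{sec:4}. In each case the rectangles $\rho_i$ are single rows or single columns, so their product is given by Pieri's rule.

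\subsection{The Shortest Absolutely Minimal Codes}

The degree $\deg\Gr(r,k)$ of the class $s_{(1)}^{r(k-r)}$ is the number of standard tableaux on an $r\times(k-r)$ rectangle. By the hook length formula it divides $(r(k-r))!$. For $r=2$ it is the Catalan number $\frac1{k-1}\binom{2k-4}{k-2}$.

\begin{theorem}\label{thm:minimal}
Let $1\le\tau\le k-2$, put $E=(\tau+1)(k-\tau-1)$, and let $m>E$. The following hold for every $q$.
\begin{enumerate}
\item The code $\mL_{\tau m+E+1,\,k}$ is absolutely $\tau$-minimal.
\item Suppose that $m$ is a power of a prime $p$ that does not divide $\deg\Gr(\tau+1,k)$; this is the case if $m$ is prime. Then every absolutely $\tau$-minimal $\Fmk$ code has $n\ge\tau m+E+1$.
\end{enumerate}
In particular, for $k\ge3$ and prime $m\ge2k-3$, the shortest absolutely minimal code of dimension $k$ has length $2k+m-3$.
\end{theorem}

\begin{proof}
Put $r=\tau+1$, so that $E=r(k-r)\ge k-1$ and $k\le m$.

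(1) We have $\tau m+E+1\le rm$. Corollary~\ref{cor:allq} gives $\da_r\ge\tau m+1$, and we conclude by Theorem~\ref{thm:char}.

(2) Let $\mC$ have length $n\le\tau m+E$. Appending zero coordinates does not change its weights, so we may assume $n=\tau m+E$. Take $w=\tau m$. Then $\rho_i=(1)$ for $i<E$, and $\rho_i$ is empty otherwise. Thus $\Pi=s_{(1)}^E$, which has degree $\deg\Gr(r,k)$. By Theorem~\ref{thm:rect} we have $\da_r(\mC)\le\tau m$, so some extension of $\mC$ is not $\tau$-minimal.
\end{proof}

The length $\tau m+E+1$ is the one obtained nonconstructively in~\cite[Theorem 5.4]{XKH}.

\begin{example}
Let $k\ge3$ and $m\ge2k-3$, and let $Y$ be any $\Fq$-subspace of $\Fm$ of dimension $2k-3$. For every $q$, the system
\[
\mU=\big\{\big(x+y,\ x^q+\alpha_1y^q,\ \dots,\ x^{q^{k-1}}+\alpha_{k-1}y^{q^{k-1}}\big)\st x\in\Fm,\ y\in Y\big\}
\]
defines a minimal $[2k+m-3,k]_{q^m/q}$ code. In the language of~\cite{ABNR}, it is a linear cutting blocking set. For $k=3$, codes with these parameters were constructed in~\cite{GRSZ}.
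\end{example}

\subsection{The Absolute Singleton Bound}

For $r=1$ the Grassmannian is a projective space, and no condition on $p$ is needed.

\begin{theorem}\label{thm:singleton}
Let $m$ be a prime power, let $n=am+b$ with $0\le b<m$, and let $1\le d\le\min\{m,n\}$. For every $q$, the largest $k$ for which there is an $\Fmk$ code with $\da_1\ge d$ is
\[
a(m-d+1)+(b-d+1)_+.
\]
\end{theorem}

\begin{proof}
Take $r=1$ and $w=d-1$. Then $\rho_i$ is empty for $i<w$, and is a row of length $n_i$ for $i\ge w$. Hence
\[
\Phi:=\Phi_1(n,w)=\sum_{i\ge w}n_i=a(m-d+1)+(b-d+1)_+.
\]
In $\CH(\Gr(1,k))=\Z[z]/(z^k)$ we have $\Pi=z^\Phi$. If $k>\Phi$, this is nonzero modulo $p$, and $\da_1\le d-1$ by Theorem~\ref{thm:rect}.

Conversely, take the direct sum of $a$ copies of $\mL_{m,m-d+1}$ and of a last summand of length $b$. The latter is $\mL_{b,b-d+1}$ if $b\ge d$, and the zero code otherwise. This sum has dimension $\Phi$, and $\da_1\ge d$ by Corollary~\ref{cor:allq}.
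\end{proof}

\begin{corollary}\label{cor:mrd}
Let $m$ be a prime power, $n>m$ and $2\le d\le m$. An absolutely MRD code of length $n$ and minimum distance $d$ exists if and only if $m$ divides $n$.
\end{corollary}

\begin{proof}
An MRD code has dimension $a(m-d+1)+b(m-d+1)/m$. If $0<b<m$, the second term is larger than $(b-d+1)_+$. If $b=0$, both are zero.
\end{proof}

An $h$-scattered system with $n>k$ satisfies $n\le km/(h+1)$; see~\cite{BL,CMPZ}. In the absolute setting one has to round $k/(h+1)$ down before multiplying by $m$.

\begin{corollary}\label{cor:scattered}
Let $m$ be a prime power, $1\le h\le m-2$ and $k>h$. Write $k=A(h+1)+B$ with $0\le B\le h$. The largest dimension of an absolutely $h$-scattered system in $\Fm^k$ is $Am+B$.
\end{corollary}

\begin{proof}
Let $n=am+b>k$ with $0\le b<m$. By~\eqref{eq:evasive}, an absolutely $h$-scattered $\Fmk$ system exists if and only if there is an $[n,n-k]_{q^m/q}$ code with $\da_1\ge h+2$. By Theorem~\ref{thm:singleton}, this is equivalent to $a(h+1)+\min\{b,h+1\}\le k$. The largest solution is $a=A$, $b=B$.
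\end{proof}

\begin{remark}
Let $m\ge3$ be a prime power. By Corollary~\ref{cor:scattered}, every scattered subspace of $\Fm^3$ of dimension at least $m+2$ stops being scattered over some extension. This applies to the subspaces of~\cite{BGMP,LLMT}, and to all those used in~\cite{ABNR} to construct minimal $[m+2,3]_{q^m/q}$ codes. The degree $t$ of the extension can be replaced by a multiple that is congruent to $1$ modulo $m$. For such $t$, the $\F_{q^t}$-linear extension of $x\mapsto x^q$ is $x\mapsto x^{q^t}$. So a formula with coefficients in the prime field, such as
\[
\{(x,\ x^q+a,\ x^{q^2}+b)\st x\in\Fm,\ a,b\in\Fq\}
\]
from~\cite{LLMT}, fails for infinitely many $q$ in every characteristic. Restrictions on $q$ in constructions of this kind are therefore unavoidable.
\end{remark}

\subsection{The Optimal Weight Hierarchy}

For fixed $k$ and all but finitely many primes $p$, one code is optimal for all weights simultaneously.

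\begin{theorem}\label{thm:hierarchy}
Let $k\ge2$, let $m$ be a power of a prime $p>\lfloor k^2/4\rfloor!$, and let $k\le n\le(k-1)m$. Then every $\Fmk$ code $\mC$ satisfies
\[
\da_r(\mC)\le\delta_r(n,k)\qquad\text{for }1\le r\le k.
\]
If $q\ge2k$, then $\mL_{n,k}$ attains all these bounds.
\end{theorem}

\begin{proof}
We have $m>\lfloor k^2/4\rfloor\ge k-1$, so the second assertion follows from the first and Theorem~\ref{thm:lrs}.

Let $w=\delta_r(n,k)$ and $\Phi=\Phi_r(n,w)$. By Theorem~\ref{thm:rect}, it suffices to show that $\Pi$ is nonzero modulo $p$. If $\Phi=0$, then $\Pi=1$. Otherwise $0<\Phi\le r(k-r)<m$. Hence $r<k$ and some $\rho_i$ is empty, which leaves two cases.

Suppose first that $w_i=r$ for some $i$. Then $w_j\ge r-1$ for all $j$, and every nonempty $\rho_j$ is a row of length $n_j-r+1\le k-r$. List the cells of the $r\times(k-r)$ rectangle row by row, and let $\mu$ consist of the first $\Phi$ cells. Any run of at most $k-r$ consecutive cells is a horizontal strip. So $s_\mu$ occurs in $\Pi$ by Pieri's rule.

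Suppose now that $n_i=w_i$ for some $i$. Then $n-w<m$, so $n_j-w_j\le1$ for all $j$, and every nonempty $\rho_j$ is a column of length at most $r$. We list the cells column by column and define $\mu$ in the same way. Any run of at most $r$ consecutive cells is a vertical strip, so again $s_\mu$ occurs in $\Pi$.

In both cases the coefficient of $s_\mu$ counts certain fillings of $\mu$ with prescribed content. It is positive and at most $\Phi!<p$.
\end{proof}

For instance, under these hypotheses the optimal absolute weights of a $[2m,4]_{q^m/q}$ code are $(m-1,\,2m-4,\,2m-1,\,2m)$. In geometric terms we obtain the following.

\begin{corollary}
Let $1\le h<k\le m$, $h\le u<m$ and $q\ge2k$. Write
\[
(k-h)(u+1-h)+u=A(u+1)+B,\qquad0\le B\le u.
\]
Then $\Fm^k$ contains an absolutely $(h,u)$-evasive system of dimension $Am+B$. If $h\ge2$ and $m$ is as in Theorem~\ref{thm:hierarchy}, it contains no larger one.
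\end{corollary}

\begin{proof}
Put $r=k-h$ and $n=Am+B$. Then $1\le A\le r$, so $m\le n<km$. Corollary~\ref{cor:allq} gives $d_k(\mL_{n,k})=n$, so the columns of $G_{n,k}$ span an $\Fmk$ system. Since $u+1\le m$, we have
\[
\Phi_r(n,n-u-1)=\sum_{j=n-u-1}^{n-1}\big(r-\lfloor j/m\rfloor\big)=r(u+1)-(A-1)(u+1)-B=r(k-r)+1.
\]
Thus $\delta_r(n,k)\ge n-u$, and the first claim follows from Theorem~\ref{thm:lrs} and~\eqref{eq:evasive}.

The same computation gives $\Phi_r(n+1,n-u)=r(k-r)$. If $h\ge2$, then $n+1\le(k-1)m$, and Theorem~\ref{thm:hierarchy} excludes dimension $n+1$. Every larger system contains a system of that dimension.
\end{proof}

\section{The Role of the Hypotheses}\label{sec:6}

The bounds of Section~\ref{sec:5} assume that $m$ is a prime power and that the weights are absolute. In this section we drop each assumption in turn.

\subsection{Degrees That Are Not Prime Powers}

The next result shows that Theorem~\ref{thm:singleton} and Corollary~\ref{cor:mrd} characterize prime powers. The construction is that of Giannoni and Neri~\cite{GN}. We choose the auxiliary degree so that the auxiliary field survives every extension, and replace their counting argument by a dimension count.

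\begin{theorem}
Let $m$ be divisible by two distinct primes $p$ and $\ell$. Let $s>p(m-p)$ be a power of $\ell$, and put $n=sm/p$. Every prime power $q_0$ has a power $q$ for which there is an absolutely MRD $[n,n-s]_{q^m/q}$ code of minimum distance $p+1$. Here $n>m$ and $m\nmid n$.
\end{theorem}

\begin{proof}
Let $K$ be an algebraic closure of $\F_{q_0}$. For a field $\F_{q_0}\subseteq F\subseteq K$, put $A_F=\F_{q_0^m}\otimes_{\F_{q_0}}F$. Let $g=m/p$. We say that $y\in A_K^g$ \emph{completes} a $p$-dimensional $K$-subspace $T\le A_K$ if the map
\[
T^g\to A_K,\qquad x\mapsto\textstyle\sum_ix_iy_i,
\]
is bijective. This is the nonvanishing of a determinant. Let $G^\circ\subseteq\Gr(p,m)$ be the open set of those $T$ that are completed by some $y$. The tuples $(T,y^{(0)},\dots,y^{(s-1)})$ such that $T\in G^\circ$ and no $y^{(j)}$ completes $T$ form a variety of dimension at most $p(m-p)+s(mg-1)<smg$. So some nonzero polynomial $P$ on $(A_K^g)^s$ vanishes on the projection of this variety.

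Let $\omega_0,\dots,\omega_{s-1}\in K$ be the conjugates of an element of degree $s$ over $\F_{q_0}$. The substitution $y^{(j)}=\sum_{e=0}^{s-1}\omega_j^eu_e$ is an invertible linear change of variables. Take for $q$ a power of $q_0$ with exponent coprime to $m$ and with $q>\deg P$. We can then choose $u_0,\dots,u_{s-1}\in A_{\Fq}^g$ so that $P(y^{(0)},\dots,y^{(s-1)})\ne0$.

We have $A_{\Fq}=\Fm$, and the elements $1\otimes\omega_0^e$, for $0\le e<s$, form an $\Fm$-basis of $A_{\F_{q^s}}$. In this basis,
\[
\mC=\Big\{x\in A_{\F_{q^s}}^g\st\sum_ix_iy^{(0)}_i=0\Big\}
\]
is a code of length $n$ and dimension at least $n-s$. Let $\gcd(t,m)=1$. Then $\gcd(t,s)=1$, so $\mC^{(t)}$ is defined by the same equation in $A_{\F_{q^{st}}}^g$.

Suppose that $\mC^{(t)}$ has a nonzero word of rank at most $p$. Its coordinates lie in a $p$-dimensional $\F_{q^t}$-subspace of the field $A_{\F_{q^t}}$. Let $T$ be the $K$-span of this subspace. Then $y^{(0)}$ does not complete $T$. The $q^t$-Frobenius of $K$ fixes $T$ and the $u_e$, and permutes the $\omega_j$ transitively. Hence no $y^{(j)}$ completes $T$, and $T\notin G^\circ$ by the choice of $P$.

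On the other hand, the $m$ embeddings of $A_{\F_{q^t}}$ into $K$ over $\F_{q^t}$ identify the algebra $A_K$ with $K^m$. If we order them by the $q^t$-Frobenius, then $T$ is the row space of a $p\times m$ Moore matrix, in which any $p$ consecutive columns are independent. Split the coordinates into $g$ consecutive blocks of size $p$. The indicator vectors of these blocks complete $T$, which is a contradiction.

Thus $\da_1(\mC)\ge p+1$. Since $(n-s)m=n(m-p)$, every extension of $\mC$ meets~\eqref{eq:singleton} with dimension $n-s$ and minimum distance $p+1$. Finally, $n/m=s/p$ is larger than $1$ and is not an integer.
\end{proof}

\subsection{Minimal Codes over a Single Field}

For $m\ge3$, every minimal code of dimension $k\ge2$ has $n\ge2k$, and equality is attained for odd $m$ and large $k$~\cite{G}. Further lower bounds, obtained from evasive subspaces, are in~\cite[Section 5.2]{XKH}. The following elementary argument applies to all $q$ and $m$. When $k=o(m^2)$, it recovers a quarter of the term $m$ in~\eqref{eq:main1}.

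\begin{proposition}
Let $\mC$ be a minimal $\Fmk$ code with $k\ge2$ and $8k<m^2-4m$. Then
\[
n\ge2k+\frac{m^2-4m-8k}{4(m+1)}.
\]
In particular, a minimal $[2k,k]_{q^m/q}$ code with $k\ge2$ can exist only if $k\ge m(m-4)/8$.
\end{proposition}

\begin{proof}
The claimed bound exceeds $2k$, so after appending zero coordinates we may assume $n\ge2k$. By Theorem~\ref{thm:char} we have $n>m$. Put $w=\lfloor m(n-k)/n\rfloor+1$, so that $m/2\le w\le m$. By~\eqref{eq:singleton} there is a nonzero $x\in\mC$ of rank at most $w$. After a change of basis of $\Fq^n$, its last $n-w$ coordinates are zero.

Let $\mC'$ be a complement of $\langle x\rangle$ in $\mC$, and let $T\le\Fm$ be an $\Fq$-subspace of dimension $m-w$. Requiring the last $n-w$ coordinates of $y\in\mC'$ to lie in $T$ imposes $w(n-w)$ linear conditions over $\Fq$. A nonzero solution would give a two-dimensional subcode $\langle x,y\rangle$ whose support has dimension at most $w+(m-w)=m$, contrary to Theorem~\ref{thm:char}. Therefore
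\[
(k-1)m\le w(n-w)\le m(n-k)+n-m^2/4.
\]
Rearranging gives $(n-2k)(m+1)\ge m^2/4-m-2k$.
\end{proof}

\begin{remark}
We do not know how much a single field can gain over Theorem~\ref{thm:minimal} when $m$ is large. For $k=3$ the gain is at most one coordinate, by~\eqref{eq:gap}. Is there a constant $c$ such that, for each $k$ and all sufficiently large $m$ and $q$, every minimal $\Fmk$ code has $n\ge2k+m-c$?
\end{remark}

\end{document}
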